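\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\bf On the classification of quadratically integrable Hamiltonian systems with an equilibrium in Euclidean spaces of arbitrary dimension}\\[3mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\v Snobl found a natural Hamiltonian system in three--dimensional Euclidean space which is integrable with integrals quadratic in the momenta but does not separate. We find all quadratically integrable natural Hamiltonians in Euclidean space of any dimension whose potential has an equilibrium without resonances of order at most three. Each is a warped product of a separable system with three--dimensional blocks from an explicit list. Within this class, \v Snobl's system is the only one that does not split into smaller blocks, every potential analytic on the whole space separates, and indecomposable nonseparable systems exist in all dimensions $n\geq 3$. The splitting into blocks of dimension one and three holds on every analytic Riemannian manifold.
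\medskip

\noindent {\it Keywords\/}: integrability; separability; natural Hamiltonians; Killing tensors
\end{abstract}

\section{Introduction}

For a long time the work of Makarov, Smorodinsky, Valiev and Winternitz~\cite{MSVW} was taken to show that a particle in $\E^3$ with a complete set of commuting quadratic integrals separates in one of the orthogonal coordinate systems of Eisenhart~\cite{Eis}. \v Snobl~\cite{Sno} disproved this. Starting from the classification of leading order terms in~\cite{MarSno}, he constructed a quadratically integrable potential which does not separate, and asked which other exceptions exist.

The question makes sense in every dimension $n$. The available general results, from~\cite{Eis,KalMil} to the recent~\cite{BKM}, assume that the Killing tensors of the integrals commute as matrices, and this is precisely what fails in \v Snobl's example. Integrable potentials in $\E^n$ with quadratic integrals not of St\"ackel type were studied by Tsiganov and Porubov~\cite{Tsi,PorTsi}, but their complete sets of integrals include some of higher order.

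In this paper we answer the question for all $n$, for potentials with a nonresonant equilibrium. Nothing is assumed about the form of the integrals. It turns out that the failure of separability is always confined to disjoint groups of three coordinates, which can be read off from the third derivatives of the potential. Our method is a variant of Birkhoff normalization for commuting functions, cf.~\cite{Vey}, in which only point transformations are allowed.

\section{Review of the determining equations and statement of the results}

We consider the Hamiltonian
\begin{equation}
H=g^{ij}(x)p_ip_j+V(x)
\end{equation}
on an $n$--dimensional Riemannian manifold, omitting the usual factor $\frac12$. All data are real analytic and all considerations are local. The system is \emph{quadratically integrable} if it has $n$ functionally independent integrals in involution, of order at most two in the momenta.

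The even and odd parts of an integral are themselves integrals. Our systems will have no first order integrals, so we only need integrals $X=K(p,p)+m(x)$. Two such functions commute if and only if
\begin{equation}\label{det}
\{K,K'\}=0,\qquad K\,dm'=K'\,dm .
\end{equation}
For $X'=H$ this says that $K$ is a Killing tensor and $dm=K\,dV$. Thus commuting integrals satisfy $[K,K']\,dV=0$. The list in~\cite{MSVW} covers the case where the matrix $[K,K']$ itself vanishes.

We call a system \emph{separable} if its Hamilton--Jacobi equation separates in orthogonal coordinates. It then has $n$ independent quadratic integrals in involution whose Killing tensors commute as matrices~\cite{Eis}. In constant curvature every Killing tensor is a polynomial in Killing vectors~\cite{Tho}. Quadratic integrals therefore continue analytically along with $V$, and it does not matter on which open set the separation takes place.

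Let $o$ be a critical point of $V$. In coordinates orthonormal at $o$ and directed along the principal axes,
\[
V=V(o)+\sum_j\omega_jx_j^2+\ldots
\]
Put $\nu_j=\sqrt{\omega_j}$, a real or imaginary number. We say that $o$ is a \emph{nonresonant equilibrium} if $\sum k_j\nu_j\neq0$ for all integer vectors with $0<\sum|k_j|\leq3$. In particular the $\omega_j$ are then distinct and nonzero. For distinct $i,j,k$ we write $\gamma_{ijk}=\nabla_i\nabla_j\nabla_kV(o)$, and we call $\{i,j,k\}$ a \emph{triple} if $\gamma_{ijk}\neq0$.

The three--dimensional blocks live on $\E^3$, where we put $\sigma=0$ and $x_0=1$, or on the sphere $x_0^2+x_1^2+x_2^2+x_3^2=1$, where we put $\sigma=1$. They are of two types.
\begin{itemize}
\item[(A$_\sigma$)] The potential is
\[
U=w\prod_{\epsilon_j=\pm1,\ \epsilon_1\epsilon_2\epsilon_3=1}\big(x_0+\epsilon_1c_1x_1+\epsilon_2c_2x_2+\epsilon_3c_3x_3\big)^{-1/2}.
\]
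Here $w\ne0$ is real, one of the nonzero constants $c_j$ is real and two are imaginary, $\sigma+\sum c_j^2=0$ and $\sum c_j^{-2}\neq0$.
\item[(B)] On the sphere only, $U=\sum_{i,j}\alpha_i\alpha'_jO_{ij}^2$. Here $O\in SO(3)$ is the rotation given by the unit quaternion $(x_0,\dots,x_3)$, and the vectors $\alpha,\alpha',(1,1,1)\in\R^3$ are linearly independent.
\end{itemize}
Type (A$_0$) is the potential of~\cite{Sno}. In the parametrization used there, its origin is a nonresonant equilibrium for $a\neq\frac15,\frac12$. Type (B) is a spherical top in a quadratic potential, and belongs to the integrable family of Brun and Bogoyavlensky~\cite{Bog}.

\begin{theorem}\label{main}
Let $V$ be a potential in $\E^n$ with a nonresonant equilibrium $o$. The system is quadratically integrable if and only if, near $o$ and in suitable Cartesian coordinates $(z,\xi,\eta)\in\R^{n_0}\times(\R^3)^{N_0}\times(\R^4)^{N_1}$,
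\begin{equation}\label{form}
V=V_0(z,r_1,\dots,r_{N_1})+\sum_{i=1}^{N_0}W_i(\xi_i)+\sum_{j=1}^{N_1}\frac{U_j(\eta_j/r_j)}{r_j^2},\qquad r_j=|\eta_j|>0,
\end{equation}
where
\begin{itemize}
\item each $W_i$ is of type {\rm(A$_0$)} and each $U_j$ is of type {\rm(A$_1$)} or {\rm(B)};
\item the potentials $V_0,r_1^{-2},\dots,r_{N_1}^{-2}$ separate in a common orthogonal coordinate system on the Euclidean space with coordinates $(z,r)$.
\end{itemize}
One can take $N_0+N_1$ equal to the number of triples. A quadratically integrable $V$ is separable if and only if there is no triple.
\end{theorem}

The main step does not use flatness. It yields a block separation of variables, a notion studied in~\cite{ChaRas}. For a set $B$ of indices, $x_B$ and $p_B$ denote the corresponding groups of variables.

\begin{theorem}\label{blocks}
Let a quadratically integrable system on a Riemannian manifold have a nonresonant equilibrium $o$. Then its triples are pairwise disjoint. Partition $\{1,\dots,n\}$ into blocks, namely the triples and the remaining single indices. There are coordinates centred at $o$, and a basis $X_1,\dots,X_n$ of the quadratic integrals modulo constants, such that for every block $B$
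\begin{equation}\label{sep}
X_j=G_j(x_B,p_B)+\sum_{k\notin B}s_{jk}(x_B)X_k,\qquad j\in B .
\end{equation}
Here $s_{jk}(0)=0$, and $G_j$ is a quadratic form in $p_B$ plus a function of $x_B$.
\end{theorem}

The Hamilton--Jacobi equations $X_j=h_j$ are thus solved by a sum $\sum_BS_B(x_B)$. If there is no triple, \eqref{sep} is St\"ackel's form of a separable system.

\section{Splitting into blocks near an equilibrium}

In this section we prove Theorem~\ref{blocks}. We put $V(o)=0$ and write $O(d)$ for terms of total degree at least $d$ in $(x,p)$. Let
\[
I_j=p_j^2+\omega_jx_j^2,\qquad D_j=\{I_j,\cdot\,\}.
\]
On polynomials of a fixed degree the operators $D_j$ commute and are diagonalizable over $\mathbb C$, with eigenvalues in $2\mathrm i\nu_j\mathbb Z$. The kernel of $D_j$ consists of the polynomials which depend on $(x_j,p_j)$ only through $I_j$.

\begin{lemma}\label{quad}
There is no nonzero first order integral. The lowest homogeneous part of a nonzero quadratic integral vanishing at $(o,0)$ is a linear combination of the $I_j$.
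\end{lemma}

\begin{proof}
The lowest part $Z$ of such an integral commutes with $\sum I_j$. Let $d\geq1$ be its degree. If $d\leq3$, nonresonance gives $D_jZ=0$ for all $j$, so $Z$ is a linear combination of the $I_j$.

Let $d\geq4$. The terms of $Z$ of highest order in $p$ form a Killing tensor of the flat metric, whose degree in $x$ does not exceed its order in $p$. Hence $d=4$ and $Z=K+m$, where $K\neq0$ is a quadratic form in the angular momenta. With $V_2=\sum\omega_jx_j^2$ we get $x\cdot\nabla m=K(x,\nabla V_2)=0$, so $m=0$. Thus $K$ commutes with $|p|^2$ and $V_2$ separately, and therefore with their iterated brackets $\sum_j\omega_j^kx_j^2$, $k\geq1$. It follows that $K$ commutes with every $x_j^2$, so $K=0$, a contradiction.
\end{proof}

Consequently the quadratic integrals of a quadratically integrable system, modulo constants, have a unique basis $X_j=K_j+m_j=I_j+O(3)$. These integrals commute, and $H=\sum X_j$.

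For three distinct indices, named $1,2,3$, put $\mu_1=\omega_2+\omega_3-\omega_1$ and cyclically, and
\[
\Delta=\sum_j\omega_j\mu_j=\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1=(\nu_1+\nu_2+\nu_3)\prod_{j}(\nu_1+\nu_2+\nu_3-2\nu_j).
\]
By nonresonance $\Delta\neq0$.

\begin{lemma}\label{cubic}
After a quadratic change of coordinates,
\begin{equation}\label{third}
X_j=I_j+\omega_jx_j\sum_{k<l}\tau_{jkl}\,p_kp_l+x_j\sum_{k\neq j}\beta_{jk}I_k+\beta_{jj}x_j^3+O(4),
\end{equation}
where $\tau$ is totally symmetric and vanishes when two indices coincide. Moreover $\gamma_{123}=\frac12\tau_{123}\Delta$, and likewise for any three distinct indices. The triples are disjoint, and $\beta_{jk}=0$ if $j$ lies in a triple and $k\neq j$.
\end{lemma}

\begin{proof}
Let $T_j$ be the part of $K_j$ linear in $x$. The first equation in~\eqref{det} gives $p_i\partial_iT_j=p_j\partial_jT_i$. Hence $\partial_iT_j=p_j\Lambda_{ij}(p)$ for $i\neq j$, with linear forms $\Lambda_{ij}=\Lambda_{ji}$. Write $\partial_jT_j=\phi_j(p)+p_j\Lambda_{jj}(p)$ with $\phi_j$ independent of $p_j$. Then
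\[
T_j=x_j\phi_j+p_j\partial_jF,\qquad F=\tfrac12\sum_{i,k}\Lambda_{ik}(p)x_ix_k .
\]
Since $F$ is linear in $p$, a point transformation removes the last term. So we may take $T_j=x_j\phi_j$.

Let $m_j^{(3)}$ be the cubic part of $m_j$. The second equation in~\eqref{det} gives
\[
p_i\partial_im_j^{(3)}+\omega_jx_ix_j\frac{\partial\phi_i}{\partial p_j}=p_j\partial_jm_i^{(3)}+\omega_ix_ix_j\frac{\partial\phi_j}{\partial p_i},\qquad i\neq j .
\]
The coefficients of $p_l$, $l\neq i,j$, show that $\phi_j=\sum_{k\neq j}\beta_{jk}p_k^2+\omega_j\sum_{k<l}\tau_{jkl}p_kp_l$ with $\tau$ symmetric. The coefficient of $p_i$ gives $\partial_im_j^{(3)}=2\omega_i\beta_{ji}x_ix_j$. This proves~\eqref{third}.

Summing~\eqref{third} over $j$ we obtain $\partial_1\partial_2\partial_3V(o)=0$ and $g^{23}=\frac12\sum_j\omega_j\tau_{j23}x_j+O(2)$. Therefore
\begin{equation}\label{chr}
\Gamma^1_{23}(o)=-\tfrac14\tau_{123}\mu_1
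\end{equation}
and cyclically, so $\gamma_{123}=-2\sum_{\rm cyclic}\omega_1\Gamma^1_{23}=\frac12\tau_{123}\Delta$.

Finally, take the part of $\{K_i,K_j\}=0$ linear in $x$ and set $p_i=p_j=0$. The terms of $K_i,K_j$ quadratic in $x$ drop out, and we are left with
\[
x_j\,\phi_i\frac{\partial\phi_j}{\partial p_i}-x_i\,\phi_j\frac{\partial\phi_i}{\partial p_j}=0\qquad\text{on }p_i=p_j=0 .
\]
If $\tau_{ijk}\neq0$, then $\partial\phi_j/\partial p_i$ does not vanish identically there. Hence $\phi_i$ is divisible by $p_j$, and in the same way by $p_k$. Thus $\phi_i=\omega_i\tau_{ijk}p_jp_k$, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
We first obtain~\eqref{sep} in formal power series. Suppose that coordinates, $G_j$ and $s_{jk}$ have been chosen so that
\[
Y_j:=X_j-G_j(x_B,p_B)-\sum_{k\notin B}s_{jk}(x_B)X_k=\delta_j+O(d+1),\qquad j\in B,
\]
with $\delta_j$ homogeneous of degree $d$. By Lemma~\ref{cubic} we can start at $d=4$. Each $\delta_j$ is even and of order at most two in $p$. We show how to remove the $\delta_j$.

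\emph{Step 1.} Let $\cS_B$ be the algebra of polynomials in $x_B$, $p_B$ and the $I_k$ with $k\notin B$. We claim that there is a polynomial $F$, homogeneous of degree $d$ and odd in $p$, such that
\begin{equation}\label{hom}
\delta_j-D_jF\in\cS_B\qquad\text{for all blocks $B$ and all }j\in B .
\end{equation}
The one--forms
\begin{equation}\label{theta}
\theta_j=dX_j-\sum_{k\notin B}s_{jk}\,dX_k
\end{equation}
are pairwise orthogonal for the Poisson structure, because the $X_j$ commute. The form $\theta_j-dY_j$ is a combination of $dx_B$ and $dp_B$ only. So $\theta_i-dY_i$ and $\theta_j-dY_j$ are orthogonal when $i$ and $j$ lie in different blocks. In degree $d$ this says $D_i\delta_j=D_j\delta_i$.

Decompose the $\delta_j$ according to the joint eigenvalues $\chi=(\chi_1,\dots,\chi_n)$ of the $D_j$. Then $\chi_i\delta_j^\chi=\chi_j\delta_i^\chi$ for $i,j$ in different blocks. If $\chi$ has nonzero entries in at least two blocks, it follows that $\delta_j^\chi=\chi_jF^\chi$ with one $F^\chi$ for all $j$. Otherwise $\delta_j^\chi$ vanishes unless $\chi$ is supported in the block $B$ of $j$, and then $\delta_j^\chi\in\cS_B$. The real part of $\sum F^\chi$, made odd in $p$, satisfies~\eqref{hom}.

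\emph{Step 2.} We claim that $F$ can be taken linear in $p$. Adding to $F$ an element of any $\cS_B$ preserves~\eqref{hom}. Choose $F$ of the least possible order $q$ in $p$, let $F_q$ be its part of that order, and suppose $q\geq3$.

The parts of highest order in $p$ of elements of $\cS_B$ are the polynomials in $x_B$, $p_B$ and $p_k^2$, $k\notin B$. By~\eqref{hom}, $p_j\partial_jF_q$ is such a polynomial for $j\in B$, since $q+1>2$. Hence every monomial of $F_q$ containing some $x_j$ can be removed by subtracting an element of $\cS_B$. The same holds for a monomial in $p$ alone whose odd exponents all belong to one block.

By minimality, some monomial $p_1^{d_1}\cdots p_n^{d_n}$ with odd exponents in two different blocks remains. Its degree $q=d$ is odd, so at least three of the $d_j$ are odd. Let $\tilde F$ be the component of $F$ of degree $d_j$ in $(x_j,p_j)$ for every $j$. No $\cS_B$ has a nonzero component of this multidegree. Thus $D_j\tilde F$ is a component of $\delta_j$, and has order at most two in $p$.

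Take $j$ with $d_j$ odd and set $x_k=0$ for all $k\neq j$. Then $\tilde F$ becomes $f(x_j,p_j)\prod_{k\neq j}p_k^{d_k}$ with $f\neq0$, and $D_jf\neq0$ because $f$ has odd degree. Therefore $\sum_{k\neq j}d_k\leq2$. As this holds for three different $j$ with $d_j$ odd, we get $d=3$, contrary to $d\geq4$.

\emph{Step 3.} Now $F$ is linear in $p$, so a coordinate change $x\mapsto x+O(d-1)$ replaces $\delta_j$ by $\delta_j-D_jF$. This is an even element of $\cS_B$ of order at most two in $p$. It is therefore the sum of a quadratic form in $p_B$, a function of $x_B$, and a combination of the $I_k$, $k\notin B$, with all coefficients depending only on $x_B$. We absorb it into $G_j$ and $s_{jk}$. By induction, \eqref{sep} holds in formal coordinates $\hat x$.

\emph{Step 4: convergence.} By~\eqref{sep}, all $K_j$ and $g^{-1}=\sum K_j$ are block diagonal in the coordinates $\hat x$. Consider $\sum\lambda_jK_j$ as an operator, with $\lambda_j$ constant on each block and different for different blocks. Near $o$ its eigenvalues form one cluster for each block. The corresponding spectral projectors $\Pi_B$ are analytic, and their Taylor series are the formal projectors onto the spans of $\partial/\partial\hat x_B$.

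So the distribution $\ker\Pi_B$ is involutive to infinite order at $o$, hence involutive. Let $x_B$ be $|B|$ independent analytic functions constant on its leaves. Their Taylor series depend only on $\hat x_B$, and after a polynomial substitution $x_B=\hat x_B+O(3)$. Thus~\eqref{third} holds in the analytic coordinates $x$, and~\eqref{sep} holds in them formally.

Comparing the coefficients of $p_l^2$, $l\notin B$, in~\eqref{sep} gives a linear system for the $s_{jk}$. It has analytic coefficients and its matrix at $o$ is the identity. Hence the $s_{jk}$ converge, and so do the $G_j$.
\end{proof}

We shall need two properties of a triple $B=\{1,2,3\}$. Put $\tau=\tau_{123}\neq0$ and write $G_j=K_j^B+m_j^B$. By~\eqref{third},
\begin{equation}\label{triple}
K_1^B=p_1^2+\tau\omega_1x_1p_2p_3+O(|x|^2),\qquad m_1^B=\omega_1x_1^2+O(|x|^3),
\end{equation}
and cyclically. For $\lambda\in\R^3$ put $\bar\lambda_1=\lambda_2-\lambda_3$ and cyclically. The $\bar\lambda_j$ are linear forms on the plane $\R^3/\R(1,1,1)$. We identify wedge products of such forms with numbers by setting $\bar\lambda_1\wedge\bar\lambda_2=1$.

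\begin{lemma}\label{rigid}
\begin{itemize}
\item[(i)] If functions $f_j(x_B)$ vanish at $0$ and satisfy $K_i^B\,df_j=K_j^B\,df_i$ for all $i,j\in B$, then $f_j=\kappa\,m_j^B$ with a constant $\kappa$.
\item[(ii)] Let $\nabla$ be the connection of the metric with inverse $\sum K_j^B$, and let $K_\lambda=\sum\lambda_jK_j^B$. At the origin, $\nabla_1K_\lambda^{23}=-\bar b_1$ and cyclically, where $\bar b_1=\frac\tau4(\mu_2\bar\lambda_2-\mu_3\bar\lambda_3)$. These forms satisfy
\begin{equation}\label{wedge}
\bar b_j\wedge\bar\lambda_j=-\tfrac12\tau\omega_j,\qquad D:=\bar b_1\wedge\bar b_2=\tfrac1{16}\tau^2\Delta\neq0 .
\end{equation}
In particular, $\nabla K_\lambda(0)=0$ only if $\lambda_1=\lambda_2=\lambda_3$.
\item[(iii)] The functions $G_1,G_2,G_3$ commute, and $s_{jk}=\kappa_km_j^B$ for $j\in B$, $k\notin B$, with constants $\kappa_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The form~\eqref{theta} is the differential of $G_j+\sum s_{jk}h_k$ at fixed $h$, evaluated at $h_k=X_k$. So these three functions commute at $h_k=X_k$. Since $x_B$, $p_B$ and the $X_k$, $k\notin B$, are functionally independent, they commute for all constants $h_k$. Hence the $G_j$ commute, and both $m_j^B$ and $s_{jk}$ (for fixed $k$) satisfy the equations in (i). So (iii) follows from (i).

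For (i), let $d$ be the lowest degree occurring in a nonzero solution. In lowest order the equations give $f_j=e_jx_j^d+\ldots$ with constants $e_j$. In the next order, the component along the third direction gives $\omega_ie_jx_ix_j^{d-1}=\omega_je_ix_jx_i^{d-1}$. Thus $d=2$ and $e_j=\kappa\omega_j$. The solution $f_j-\kappa m_j^B$ has no terms of degree at most two, so it vanishes.

For (ii), equations~\eqref{chr} and~\eqref{triple} give $\nabla_1K_\lambda^{23}=\frac\tau4(2\omega_1\lambda_1-\mu_2\lambda_3-\mu_3\lambda_2)$. The rest follows from $2\omega_1=\mu_2+\mu_3$.
\end{proof}

\section{Systems in Euclidean space}\label{flat}

We now let the metric be flat and show that each triple is a fibre of a warped product. Fix a triple $B$. Denote its coordinates by $x$, with indices $a,b,c$, and all other coordinates by $y$, with indices $k,l$. The metric has no mixed terms. By Lemma~\ref{rigid}(iii), $K_j=K_j^B+O(|x|^2)$ for $j\in B$. Solving the remaining equations~\eqref{sep} for the other $K_k$ and summing, we get
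\begin{equation}\label{metric}
g^{-1}=\sum_{j\in B}\psi_j(y)K_j^B+h^{kl}(y)p_kp_l+O(|x|^2),\qquad\psi_j(0)=1 .
\end{equation}

Consider the submanifolds $y=\mathrm{const}$. Their second fundamental form in the direction $\partial_k$ is $-\frac12\partial_kg_{ab}$. Their normal connection is given by $\frac12\partial_ag_{kl}$, which vanishes at $x=0$. By the Codazzi equation, $\nabla_a\partial_kg_{bc}$ is therefore totally symmetric at $x=0$.

On the other hand, up to sign and terms $O(|x|^2)$, the tensor $\partial_kg_{bc}$ with raised indices is $\sum(\partial_k\psi_j)K_j^B$. This is a Killing tensor of the metric with inverse $\sum\psi_jK_j^B$, so its symmetrized covariant derivative vanishes. Hence its covariant derivative vanishes at $x=0$.

After a rescaling of the coordinates, the functions $\psi_jG_j$ have the form~\eqref{triple} with $\omega_j$ replaced by $\psi_j^2\omega_j$. For small $y$ the corresponding $\Delta$ is nonzero. Lemma~\ref{rigid}(ii) then shows that $\partial_k\log\psi_j$ does not depend on $j$. We conclude that
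\begin{equation}\label{psi}
\psi_1=\psi_2=\psi_3 .
\end{equation}

Next we use the vanishing at $o$ of the sectional curvature
\[
-\tfrac12\partial_a^2g_{kk}-\tfrac12\partial_k^2g_{aa}+\sum_{i=1}^n\big((\Gamma^i_{ak})^2-\Gamma^i_{aa}\Gamma^i_{kk}\big).
\]
By~\eqref{metric} and~\eqref{psi}, all terms except the first are the same for the three values of $a$. On $y=0$, equations~\eqref{sep} give $g^{kl}=\delta^{kl}(1+\kappa_k\sum_jm_j^B)$, so the first term equals $\kappa_k\omega_a$. The $\omega_a$ are distinct, and hence $\kappa_k=0$.

Thus $X_j=G_j(x_B,p_B)$ for every $j$ in a triple. Put $H_B=\sum_{j\in B}X_j$. If $k$ is a single index, then on the $x_k$--axis we have $\psi_j=1+s_{kj}(x_k)$. By~\eqref{psi}, the equation~\eqref{sep} for $X_k$ involves each triple only through $H_B$. From now on let $y$ denote the coordinates with single indices. Solving their equations we obtain
\[
H=H_0(y,p_y)+\sum_B\rho_B(y)^{-2}H_B ,
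\]
where $H_0+\sum h_B\rho_B^{-2}$ is of St\"ackel form in the coordinates $y$ for all constants $h_B$.

The metric is now a warped product $g_0+\sum\rho_B^2g_B$. By the standard curvature formulas, cf.~\cite{Nol}, its flatness means the following: $g_0$ is flat, the $\rho_B$ are affine functions with mutually orthogonal gradients, and $g_B$ has constant curvature $|\nabla\rho_B|^2$. If $\rho_B$ is constant, the triple is a direct factor $\E^3$. Otherwise we rescale so that $r=\rho_B$ is a Cartesian coordinate and $g_B$ is the metric of the unit sphere. Then $dr^2+r^2g_B$ is the metric of $\E^4$.

This gives~\eqref{form}, with $N_0+N_1$ equal to the number of triples, except that the blocks remain to be identified. We do so in the next section. Additive constants in the block potentials can be absorbed into $V_0$.

\section{The three--dimensional blocks}

Consider a quadratically integrable system on a three--dimensional space of constant curvature $\sigma\in\{0,1\}$, with a nonresonant equilibrium $o$ at which $\gamma=\gamma_{123}\neq0$. Let $l_i$ generate the rotations about $o$ and $P_i$ the transvections through $o$. For cyclic $(i,j,k)$,
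\[
\{l_i,l_j\}=l_k,\qquad\{l_i,P_j\}=\{P_i,l_j\}=P_k,\qquad\{P_i,P_j\}=\sigma l_k .
\]
The kinetic energy is $P^2+\sigma l^2$. The Killing tensors are the polynomials in $P$ and $l$, modulo multiples of $P\cdot l$~\cite{Tho}.

\subsection*{The Killing tensors}

By~\eqref{triple}, the $1$--jets of the $K_j$ at $o$ are invariant under the group $\mathbb Z_2^2$ of half--turns about the three axes. Hence
\[
K_\lambda=\sum_i\big(\lambda_i(P_i^2+\sigma l_i^2)+2b_iP_il_i+a_il_i^2\big)+u_1l_2l_3+u_2l_3l_1+u_3l_1l_2 .
\]
Here $a_i$, $u_i$ and the differences $b_j-b_k$ are linear forms on $\R^3/\R(1,1,1)$. Comparing first derivatives at $o$ shows that $b_j-b_k$ is the form $\bar b_i$ of Lemma~\ref{rigid}.

We impose $\{K_\lambda,K_{\lambda'}\}=0$. Since
\[
\Big\{\sum\lambda_iP_i^2,\;l_2l_3\Big\}=-2P_1(\bar\lambda_2P_3l_3+\bar\lambda_3P_2l_2),
\]
the terms quadratic in $P$ which transform like $l_2l_3$ give $u_1\wedge\bar\lambda_2=u_1\wedge\bar\lambda_3=0$. So $u_1=0$, and likewise $u_2=u_3=0$.

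The bracket is now a $\mathbb Z_2^2$--invariant cubic. There is no invariant linear form, so it is a multiple of $P\cdot l$ only if it is zero. The coefficients of $P_1P_2P_3$, $l_iP_jP_k$, $P_il_jl_k$ and $l_1l_2l_3$ give in turn, each equation being simplified by the preceding ones,
\begin{gather*}
\sum_i\lambda_i\wedge\bar b_i=0,\qquad a_i\wedge\bar\lambda_i=-(D+\sigma),\qquad a_j\wedge\bar b_j+a_k\wedge\bar b_k=0,\\
a_1\wedge a_2+a_2\wedge a_3+a_3\wedge a_1=2\sigma(D+\sigma).
\end{gather*}
The third set of equations forces $a_i\wedge\bar b_i=0$ for each $i$. The second set and~\eqref{wedge} then give
\[
a_i=\frac{2(D+\sigma)}{\tau\omega_i}\,\bar b_i .
\]
Thus the Killing tensors are determined by $\sigma$, $\omega$ and $\gamma$. By Lemma~\ref{rigid}(i), so is the potential, up to an additive constant.

Put $\Omega=\omega_1+\omega_2+\omega_3$. The last equation becomes
\[
(D+\sigma)\big((D+\sigma)\Delta\Omega-8\sigma\omega_1\omega_2\omega_3\big)=0 .
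\]
Using $D=\gamma^2/(4\Delta)$ and $\mu_1\mu_2\mu_3=\Delta\Omega-8\omega_1\omega_2\omega_3$, we find that
\begin{equation}\label{branches}
\gamma^2\Omega=-4\sigma\mu_1\mu_2\mu_3\qquad\text{or}\qquad\gamma^2=-4\sigma\Delta .
\end{equation}
It remains to show that types (A$_\sigma$) and (B) are quadratically integrable and realize all such data at $o=(1,0,0,0)$. The Killing tensors obtained in the first case are those of the classical Steklov and Lyapunov cases of rigid body dynamics, cf.~\cite{BorMam}.

\subsection*{Type (A$_\sigma$)}

Let $\ell_1,\dots,\ell_4$ be the four linear factors in $U$. Let $G_{ij}=\nabla\ell_i\cdot\nabla\ell_j$, with gradients taken in $\R^4$ if $\sigma=1$. Then $G_{ii}=0$. The vector fields $J_{ij}=\ell_i\nabla\ell_j-\ell_j\nabla\ell_i$ are complex Killing vectors, and
\[
J_{12}(U)=-\frac U2\sum_{k=3,4}\frac{\ell_1G_{2k}-\ell_2G_{1k}}{\ell_k}.
\]
It follows that
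\[
J_{12}(U)\,J_{34}+J_{34}(U)\,J_{12}=\nabla\big(U\,J_{12}\cdot J_{34}\big).
\]
Indeed, the coefficient of $G_{23}$ on both sides is $-\nabla(U\ell_1\ell_4)$, and the other three coefficients follow by symmetry. So $2(J_{12}\cdot p)(J_{34}\cdot p)+U\,J_{12}\cdot J_{34}$ is an integral, as are the analogous expressions for the other two pairings. At $o$ their kinetic parts are multiples of $c_j^2p_j^2-c_k^2p_k^2$. Together with $|p|^2$ these span all diagonal forms, because $\sum c_j^{-2}\neq0$.

Expanding $U$ at $o$ gives $\omega_j=w(c_j^2+\sigma)$ and $\gamma=-4wc_1c_2c_3$. Suppose that the first equation in~\eqref{branches} holds.
\begin{itemize}
\item If $\sigma=0$, then $\Omega=0$. We take $w=16\omega_1\omega_2\omega_3/\gamma^2$ and $c_j^2=\omega_j/w$.
\item If $\sigma=1$, then $\Omega\neq0$, since otherwise $\mu_1\mu_2\mu_3=-8\omega_1\omega_2\omega_3\neq0$. We take $w=\Omega/2$ and $c_j^2=-\mu_j/\Omega$.
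\end{itemize}
In both cases $\sum c_j^2=-\sigma$ and $16w^2c_1^2c_2^2c_3^2=\gamma^2>0$, so exactly two of the $c_j$ are imaginary. Also $\sum c_j^{-2}\neq0$, because $\Delta\neq0$. The sign of $\gamma$ is matched by the choice of sign of $c_1$.

\subsection*{Type (B)}

Put $M=O^T\dot O$, $\mathsf u=O^T\mathrm{diag}(\alpha)\,O$ and $\mathsf v=\mathrm{diag}(\alpha')$, so that $U=\tr(\mathsf{uv})$. The equations of motion are $\dot{\mathsf u}=[\mathsf u,M]$ and $\dot M=k[\mathsf u,\mathsf v]$ with a constant $k$. Differentiation shows that
\[
\tr(M^2\mathsf v+k\,\mathsf{uv}^2)\qquad\text{and}\qquad\tr(M^2\mathsf u+k\,\mathsf u^2\mathsf v)
\]
are conserved, cf.~\cite{Bog}. At $o$ their kinetic parts and $|p|^2$ again span all diagonal forms.

From $O_{12}=2(x_1x_2-x_0x_3)$, $O_{21}=2(x_1x_2+x_0x_3)$ and the cyclic formulas we get
\[
\omega_j=-4\bar\alpha_j\bar\alpha_j',\qquad\gamma=-8\sum_j\alpha_j\bar\alpha_j',\qquad\gamma^2=-4\Delta .
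\]
Suppose that the second equation in~\eqref{branches} holds, so that $\sigma=1$ and $\Delta<0$. We need nonzero $\bar\alpha_j$ with $\sum\bar\alpha_j=0$ and $\sum\omega_j/\bar\alpha_j=0$. This amounts to $\omega_2\bar\alpha_1^2+\mu_3\bar\alpha_1\bar\alpha_2+\omega_1\bar\alpha_2^2=0$, whose discriminant is $-\Delta>0$. Any nonzero real solution has all $\bar\alpha_j\neq0$, and determines the $\bar\alpha_j'$. Exchanging $\alpha$ and $\alpha'$ reverses the sign of $\gamma$.

\subsection*{Completion of the proof of Theorem~\ref{main}}

In both types the three integrals commute. To see this, first take parameters for which the $\nu_j$ are rationally independent. The bracket of two of the integrals is an integral odd in $p$. Its lowest homogeneous part at $o$ would have to be a polynomial in the $I_j$, which is even, so the bracket vanishes. Such parameters are dense, and the general case follows by continuity. By the uniqueness shown above, every block is therefore of type (A$_\sigma$) or (B).

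Conversely, let $V$ have the form~\eqref{form}. The St\"ackel integrals for the potential $V_0+\sum h_jr_j^{-2}$ depend affinely on the constants $h_j$. Replace each $h_j$ by the Hamiltonian of the $j$-th spherical block, and add the three integrals of every block. This gives $n$ independent quadratic integrals in involution.

If there is no triple, the system separates by Theorem~\ref{blocks}. If $\{1,2,3\}$ is a triple, then by~\eqref{third} the $(1,3)$ entry of $K_1gK_2-K_2gK_1$ is $\frac12\tau\omega_2x_2+O(2)$. By Lemma~\ref{quad} there are no quadratic integrals other than the combinations of the $X_j$. So no $n$ independent ones have commuting Killing tensors, and the system does not separate. \qed

\medskip
Nonorthogonal separation is impossible as well, since it requires a first order integral.

\begin{corollary}
\begin{itemize}
\item[(a)] Let a quadratically integrable system in $\E^n$, $n\geq2$, have a nonresonant equilibrium. If its Killing tensors have no common proper invariant subspace at generic points, then $n=3$ and the system is \v Snobl's.
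\item[(b)] Let $V$ be analytic on all of $\E^n$, for instance a polynomial, and have a nonresonant equilibrium. Then $V$ is quadratically integrable if and only if it is separable.
\item[(c)] For every $n\geq4$ there are quadratically integrable nonseparable potentials in $\E^n$ which are rational, are singular only on a subspace of codimension four, and are not sums of potentials on orthogonal factors.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Each block gives an invariant subspace, so there is only one block. It is a triple, and it is flat.

(b) A block of type (A$_0$) is unbounded near a real line, so it does not extend analytically to $\E^3$. A spherical block gives $V(z,r\vartheta)-V(z,r\vartheta')=(U(\vartheta)-U(\vartheta'))/r^2$ for unit vectors $\vartheta,\vartheta'$, all other variables being fixed. This does not extend to $r=0$. Hence there is no triple.

(c) Let $U$ be of type (B), plus a constant making it positive. For $\eta\in\R^4$, $z\in\R^{n-4}$ and $r=|\eta|$ put
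\[
V=(r^2+|z|^2)^2+\sum_j\lambda_jz_j^2+\frac{U(\eta/r)}{r^2}.
\]
For distinct nonzero $\lambda_j$, the polynomial part and $r^{-2}$ separate in the same elliptic coordinates in the variables $(z,r)$~\cite{Woj}. So $V$ is quadratically integrable.

There is an equilibrium at $z=0$, $\eta=(r_0,0,0,0)$, where $2r_0^6=U(1,0,0,0)$. Its quadratic coefficients are $12r_0^2$, $\lambda_j+2r_0^2$ and $\omega_i/r_0^4$, so it is nonresonant for generic parameters. The three angular directions form a triple, and hence $V$ does not separate.

Finally, an orthogonal splitting of $V$ would give a nontrivial constant projector commuting with its Hessian. At infinity it would commute with the Hessian of $(r^2+|z|^2)^2$ at every point, which is impossible.
\end{proof}

\section{Conclusions}

Near a nonresonant equilibrium, the cubic terms $x_ix_jx_k$ of the potential are the only obstruction to the separability of a quadratically integrable system, and no two of them can share a variable. This holds for every analytic metric and in every dimension. In Euclidean space it leads to the complete list~\eqref{form}. Since a flat block has $\omega_1+\omega_2+\omega_3=0$, only spherical blocks can occur at a minimum of the potential.

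The systems of Theorem~\ref{main} are also quantum integrable. In flat space the operators $\hat X_j=-\hbar^2\partial_aK_j^{ab}\partial_b+m_j$ commute with $\hat H$~\cite{Car}. The commutator of two of them is real and formally skew--adjoint, and its third order symbol vanishes. It is therefore a first order operator commuting with $\hat H$, and it vanishes by Lemma~\ref{quad}.

We have not removed the hypothesis on the equilibrium. It supplies a point at which the Killing tensors are simultaneously diagonal, and our argument depends on having such a point. Whether every quadratically integrable potential in $\E^n$ is built from separable systems and three--dimensional blocks, including those with only resonant or degenerate equilibria or with none at all, is not settled here.

\begin{thebibliography}{99}

\bibitem{MSVW} A.~A. Makarov, J.~A. Smorodinsky, Kh. Valiev and P. Winternitz, A systematic search for nonrelativistic systems with dynamical symmetries, Nuovo Cimento A 52 (1967) 1061--1084.

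\bibitem{Eis} L.~P. Eisenhart, Separable systems of St\"ackel, Ann. of Math. 35 (1934) 284--305.

\bibitem{Sno} L. \v Snobl, On the incompleteness of the classification of quadratically integrable Hamiltonian systems in the three--dimensional Euclidean space, J. Phys. A 58 (2025) 115203, arXiv:2408.04457.

\bibitem{MarSno} A. Marchesiello and L. \v Snobl, Pairs of commuting quadratic elements in the universal enveloping algebra of Euclidean algebra and integrals of motion, J. Phys. A 55 (2022) 145203.

\bibitem{KalMil} E.~G. Kalnins and W. Miller, Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations, SIAM J. Math. Anal. 11 (1980) 1011--1026.

\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case, arXiv:2604.03195.

\bibitem{Tsi} A.~V. Tsiganov, On integrable systems outside Nijenhuis and Haantjes geometry, arXiv:2102.10272.

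\bibitem{PorTsi} E.~O. Porubov and A.~V. Tsiganov, Second order Killing tensors related to symmetric spaces, arXiv:2301.02774.

\bibitem{Vey} J. Vey, Sur certains syst\`emes dynamiques s\'eparables, Amer. J. Math. 100 (1978) 591--614.

\bibitem{Tho} G. Thompson, Killing tensors in spaces of constant curvature, J. Math. Phys. 27 (1986) 2693--2699.

\bibitem{Bog} O.~I. Bogoyavlensky, Integrable Euler equations on Lie algebras arising in problems of mathematical physics, Math. USSR Izv. 25 (1985) 207--257.

\bibitem{ChaRas} C.~M. Chanu and G. Rastelli, Block-separation of variables: a form of partial separation for natural Hamiltonians, SIGMA 15 (2019) 013.

\bibitem{Nol} S. N\"olker, Isometric immersions of warped products, Differential Geom. Appl. 6 (1996) 1--30.

\bibitem{BorMam} A.~V. Borisov and I.~S. Mamaev, Rigid Body Dynamics, De Gruyter, Berlin, 2018.

\bibitem{Woj} S. Wojciechowski, Integrability of one particle in a perturbed central quartic potential, Phys. Scripta 31 (1985) 433--438.

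\bibitem{Car} B. Carter, Killing tensor quantum numbers and conserved currents in curved space, Phys. Rev. D 16 (1977) 3395--3414.

\end{thebibliography}

\end{document}
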